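# Avalanches in Critical Activated Random Walks with General Biased Jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Activated Random Walks on $\mathbb Z$ at the critical density, when the jumps have a drift but may go in both directions and have unbounded range. We prove that the flow through the origin rescales to the avalanche process that Cabezas and Rolla found for jumps from $x$ to $x+1$. Convergence holds in the $M_1$ metric if the jumps have finite mean and the backward jumps have a finite third moment. It holds in the $J_1$ metric if all moments are finite.

## 1 Introduction

In the Activated Random Walk (ARW) model on $\mathbb Z$, an active particle jumps at rate $1$, by a random displacement $X\ne0$ with law $p$. When alone on its site, it falls asleep at rate $\lambda\in(0,\infty)$. A sleeping particle stays put until another particle lands on it. We refer to [13] for background.

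If the support of $p$ generates $\mathbb Z$, there is a critical density $\zeta_c=\zeta_c(p,\lambda)$ with the following property [14, Theorem 1]. Start from an ergodic configuration of active particles with density $\zeta$. Almost surely, every site topples finitely often if $\zeta<\zeta_c$, and infinitely often if $\zeta>\zeta_c$.

Let $(\eta(y))_{y\in\mathbb Z}$ be i.i.d. with mean $\zeta_c$ and variance $\sigma_p^2<\infty$. Starting from the empty line, add $\eta(0)$ active particles at $0$, then $\eta(-1)$ at $-1$, and so on. After each addition, run the dynamics until it halts, stopping every particle that jumps to the right of the origin. The *flow process* $C_n$ is the number of particles stopped after the additions at $0,\dots,-n$.

Cabezas, Rolla and Sidoravicius [3] found the scaling limit of the flow for a variant of the case $\lambda=\infty$, and singled out asymmetric walks with finite $\lambda$ as a much less clear case. Cabezas and Rolla [2] treated finite $\lambda$ when $X\equiv1$. They proved convergence in the $J_1$ metric to a self-similar pure-jump process $\mathscr C^\rho$, recalled in §2. In their setting each site is stabilized once, from left to right, and the flow is exactly a reflected random walk.

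With backward jumps, stabilized sites are woken again, the sleepers are correlated, and $\zeta_c$ has no known closed form. Earlier results for such walks include bounds on $\zeta_c$ [15, 16] and the density conjecture for nearest-neighbor jumps [5, 8]. These concern densities, whereas the flow depends on fluctuations of order $\sqrt n$.

We show that the limit in [2] is universal. Our standing assumption is
$$
0<\mathbb E X<\infty,\qquad \mathbb E[X_-^3]<\infty,\qquad \text{the support of }p\text{ generates }\mathbb Z. \tag{H}
$$

**Theorem 1.** *Assume (H). There is $\sigma_s=\sigma_s(p,\lambda)\in(0,\infty)$ such that, with $\rho=\sigma_s/\sigma_p$,*
$$
\Big(\frac{C_{\lfloor nx\rfloor}}{\sigma_p\sqrt n}\Big)_{x\ge0}\ \xrightarrow{\ d\ }\ (\mathscr C^\rho_x)_{x\ge0}
$$
*in the sense of finite-dimensional distributions and in the Skorohod $M_1$ metric. If all moments of $X$ are finite, the convergence holds in the $J_1$ metric.*

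In particular, $J_1$ convergence holds for every biased nearest-neighbor walk and every sleep rate. The constants come from a regenerative configuration of sleepers, constructed in §4. Let $\ell$ be the length of one of its blocks and $Y$ the number of sleepers in that block.

**Theorem 2.** *Under (H),*
$$
\zeta_c=\frac{\mathbb E Y}{\mathbb E\ell}\in(0,1),\qquad \sigma_s^2=\frac{\mathbb E[(Y-\zeta_c\ell)^2]}{\mathbb E\ell}.
$$

If $X>0$ a.s., then $\ell=1$ and $Y$ is Bernoulli with parameter $\lambda/(1+\lambda)$, which gives the constants of [2].

**Remark.** For walks without backward jumps, the only moment required by (H) is the first. Some condition on the forward tail is needed: if $\mathbb P(X>k)\asymp k^{-\alpha}$ with $\alpha<1/2$, first jumps alone carry order $n^{1-\alpha}$ particles across the origin. We expect that a finite positive mean suffices for $J_1$ convergence, but we do not prove this. Our method uses $\mathbb E[X_-^3]<\infty$ to give the blocks finite variance, and higher moments for a union bound in §7.

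The main step is a coupling under which the final configuration agrees with a fixed regenerative configuration wherever the flux is large. The regenerative configuration is modeled on the exact sampling of Levine and Liang [12]. Its regenerations come from the mechanism that makes the frog model with drift transient [6, 7]. The coupling moves particles over a carpet of occupied sites, a device used in other forms in [3, 9]. Long jumps destroy the planar duality behind the tightness proof in [2], and we use a stopping time argument instead.

In §2 we recall the limit process, and in §3 the site-wise construction. In §4 we build the regenerative configuration, and in §5 the coupling. We prove finite-dimensional convergence in §6 and $J_1$ convergence in §7. In §8 we identify the critical density.

## 2 The limit process

Let $r^2=\sigma_p^2+\sigma_s^2$ and fix $0<x_0<\dots<x_k$. Take independent Brownian motions $(\mathscr P_t)_{t\le0}$ and $(\mathscr S^i_t)_{t\ge-x_i}$, with variances $\sigma_p^2$ and $\sigma_s^2$ per unit time and $\mathscr S^i_{-x_i}=0$. For $t\in[-x_i,0]$ put
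$$
\mathscr T^i_t=\mathscr P_t-\mathscr P_{-x_i}-\mathscr S^i_t,\qquad \tilde B^i_t=\mathscr T^i_t-\min_{[-x_i,t]}\mathscr T^i .
$$
Let $B^0=\tilde B^0$. For $i\ge1$, let $B^i$ follow $\tilde B^i$ until it first meets $B^{i-1}$, and follow $B^{i-1}$ afterwards. The process $\mathscr C^\rho$ is defined by
$$
(\mathscr C^\rho_{x_0},\dots,\mathscr C^\rho_{x_k})\overset d=\sigma_p^{-1}(B^0_0,\dots,B^k_0).
$$

In [2] the other path is retained at each meeting. This gives the same law, because given $\mathscr P$ the paths $\tilde B^i$ are independent and strong Markov with the same transitions. For the same reason $B^i$ has the law of $\tilde B^i$. Thus, with $Z$ standard Gaussian,
$$
B^i_t\overset d=r\sqrt{x_i+t}\,|Z|. \tag{1}
$$
The definition makes sense for every $\rho>0$. The process $\mathscr C^\rho$ is non-decreasing and, by (1), stochastically continuous. We take its càdlàg version.

## 3 Site-wise construction and Abelian property

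A configuration is a map $\xi:\mathbb Z\to\{0<\mathfrak s<1<2<\cdots\}$, where $\mathfrak s$ is a sleeping particle. We write $\xi(I)$ for the number of particles in $I$, sleepers included, and $H_y=(-\infty,y]$.

Each site has a stack of i.i.d. instructions. An instruction is "sleep" with probability $\lambda/(1+\lambda)$ and "jump by $z$" with probability $p(z)/(1+\lambda)$. A sleep instruction acts only on a lone particle. Toppling a site means using its next instruction. This is *legal* if the site holds an active particle, and *acceptable* if it holds any particle. A site without active particles is *stable*. We use two standard facts [13, §2].

* **Abelian property.** All legal sequences in a set $V$ that stabilize $V$ use the same instructions. A legal sequence in $V$ uses only instructions that every acceptable sequence stabilizing $V$ also uses. The set of instructions used increases with $V$ and with the configuration.
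* **Fresh instructions.** If each toppling is chosen using only what has been seen so far, its instruction may be drawn from any fresh i.i.d. source, such as a list carried by the moving particle. Filing these instructions by site, and completing the stacks independently, gives stacks with the right law. The unused instructions are independent of the past.

Because of the drift, a finite configuration $\xi$ stabilizes in $H_y$ after finitely many topplings. The *front at $y$* is the configuration of particles that leave $H_y$ during this stabilization, and $F(y)$ is their number. The front increases with $\xi$.

If $\xi'$ results from stabilizing $\xi$ in $H_b$, the *net flux* is
$$
N(y)=\xi(H_y)-\xi'(H_y),\qquad y\le b.
$$
Since $\xi'$ has at most one particle per site,
$$
N(y')\ge N(y)-(y'-y)\quad\text{for }y\le y'\le b. \tag{2}
$$
When $\xi=\eta\mathbf 1_{[-m,0]}$ and $b=0$, we write $\xi_m$ and $N_m$ for $\xi'$ and $N$. By the Abelian property, $C_m=N_m(0)$.

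The next lemma is taken from [5]. We include its short proof.

**Lemma 3.** *Let $\mu\le\mu'$ be finite configurations without sleepers. Stabilization in $H_b$ leaves stochastically fewer particles there from $\mu$ than from $\mu'$.*

*Proof.* Force the extra particles of $\mu'$ to walk out of $H_b$ by acceptable topplings, and then stabilize $\mu$ with the unused instructions. This sequence expels at least as many particles as the legal stabilization of $\mu'$. $\square$

Below, $K$ and $\kappa$ denote positive constants whose values may change.

## 4 Cut points and the reference configuration

Let $D$ be the largest distance that a $p$-walk ever goes to the left of its starting point, and let $\psi(t)=\mathbb P(D\ge t)$. The drift gives $\mathbb P(D=0)>0$. By a theorem of Kiefer and Wolfowitz [11], $\mathbb E D^q<\infty$ whenever $\mathbb E[X_-^{q+1}]<\infty$. In particular $\mathbb ED^2<\infty$.

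Give each site $y$ an independent *list* $I^y$ of i.i.d. instructions. Let $W^y$ be the walk from $y$ that performs the jumps in $I^y$. Call $c$ a *cut point* if no $W^y$ with $y>c$ visits $H_c$. This has probability $\prod_{k\ge1}(1-\psi(k))>0$.

Whether $c'$ is a cut point depends only on the lists in $(c',\infty)$. If it is one, then whether $c<c'$ is one depends only on the lists in $(c,c']$. Hence the cut points form a stationary renewal process. Call the interval $(c,c']$ between consecutive cut points a *block*. If $c$ is the first cut point in $[z,\infty)$, the blocks to its right, together with their lists, are i.i.d. They are independent of $c$ and of the lists in $H_c$.

Let $\ell$ be the length of such a block. Let $-R$ be the last cut point in $H_0$, and let $\chi(t)=\mathbb P(R\ge t)$.

**Lemma 4.** *We have $\mathbb ER<\infty$ and $\mathbb E\ell^2<\infty$. If $X_-$ has all moments, so do $R$ and $\ell$.*

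*Proof.* Let $R_1\ge0$ be minimal such that the walks started in $(0,\infty)$ avoid $H_{-R_1}$. Then $\mathbb P(R_1=0)>0$ and $\mathbb P(R_1\ge t)\le\sum_{k\ge t}\psi(k)$.

If $R_1>0$, reveal the walks started in $(-R_1,0]$, and let $R_2\ge0$ be minimal such that they avoid $H_{-R_1-R_2}$. Continue in this way. The first time some $R_i$ vanishes, we have found a cut point. Given the past, each $R_i$ is stochastically dominated by $R_1$. So $R$ is dominated by a sum of independent copies of $R_1$, stopped at the first zero.

It follows that $\mathbb ER^{q}<\infty$ if $\mathbb ED^{q+1}<\infty$, for $q\ge1$. Finally, $\mathbb P(R=t)=\mathbb P(\ell>t)/\mathbb E\ell$. $\square$

We now put sleepers on each block $(c,c']$. Start with no particles, and perform the following *stage* for $x=c+1,\dots,c'$.

> Add an active particle at $x$, carrying the list $I^x$ and the label $x$. While $H_x$ contains active particles, the one with the largest label executes the next instruction on its list. A particle that jumps to the right of $x$ keeps following its list, ignoring sleep instructions, until it returns to $H_x$. If it never returns, it is discarded.

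Each stage ends because the walks are transient, and no particle visits $H_c$. For $y\in(c,c']$, let $s(y)$ be the indicator that $y$ holds a sleeper after stage $c'$. This defines the stationary *reference configuration* $s$ on $\mathbb Z$.

With $Y$ the number of sleepers in a block, set
$$
\zeta_*=\frac{\mathbb EY}{\mathbb E\ell},\qquad\sigma_s^2=\frac{\mathbb E[(Y-\zeta_*\ell)^2]}{\mathbb E\ell}.
$$
A block of length one can have $Y=1$, when its list begins with a sleep instruction. It can also have $Y=0$, when its particle jumps at once and stays to the right forever. Both cases have positive probability, so $0<\zeta_*<1$ and $\sigma_s>0$.

By Lemma 4, Donsker's theorem for the blocks and the renewal theorem,
$$
n^{-1/2}\big(s(0,nt]-\zeta_*nt\big)_{t\ge0}\ \xrightarrow{\ d\ }\ \sigma_s\mathscr W, \tag{3}
$$
where $\mathscr W$ is a standard Brownian motion. We prove in §8 that $\zeta_*=\zeta_c$.

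## 5 Sequential stabilization over a carpet

**Proposition 5.** *There are constants $K_0\ge8$, $K$ and $\kappa$ with the following property. Let $a<b$ and $2\le w\le L=b-a$ be integers. Let $\xi$ be a finite configuration on $H_b$ that is stable in $H_a$. Its stabilization in $H_b$ can be coupled with a reference configuration $s$ so that the unused instructions are independent of everything else, and the following hold on an event $\mathcal G$.*

*(a) Any $w$ consecutive sites of $[a-3w,b+w]$ contain a cut point, and no site of $H_{a-3w}$ is toppled or visited.*

*(b) $|F(y)-N(y)|\le3w$ for all $y\le b$.*

*(c) If $z\le b-3w$ and $N(z-3w)\ge K_0w$, then $\xi'(\{z\})=s(z)$, and at least $w-1$ jumps are made from $z$.*

*Put $U=\max_{a\le y\le y'\le b}(\xi-s)(y,y']$. For every $Q\ge w$ with $Q\,\mathbb E[X;X>w]\le\kappa w$,*
$$
\mathbb P(\mathcal G^c)\le\mathbb P(U>Q)+K\Big(\frac Lw\chi(w/2)+\frac{LQ}w\psi(w)+Le^{-\kappa w}\Big). \tag{4}
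$$

*(d) Moreover, fix $z\in[a,b-w]$ and let $c$ be the first cut point in $[z,\infty)$. There is a finite stable configuration $\hat\xi$ on $H_c$ which agrees there with $\xi'$ on $\mathcal G$, and such that the blocks to the right of $c$ are independent of $(c,\hat\xi)$.*

Call a site $z$ *low* if $N(z)<K_0w$. On $\mathcal G$, (b) gives $N\ge-3w$ everywhere and $|N|\le3w$ on $H_a$. By (c), for all $y\le y'\le b$,
$$
\big|\xi'(y,y']-s(y,y']\big|\le6w+\#\{\text{low sites in }(y,y']\}. \tag{5}
$$

*Proof.* We describe a legal toppling procedure, list five bad events, and then analyze the procedure outside them.

**The procedure.** It runs in stages $x=a-2w+1,\dots,b$. Put $x^+=\min(x+2w,b)$ and call $(x,x^+]$ the *window*. At the end of stage $x$, the set $H_x$ will be stable, each site of the window will hold at most one particle, and no site beyond $x^+$ will have been toppled. This holds initially with $x=a-2w$. At that moment each sleeper at a site $y\le a-2w$ receives the list $I^y$.

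Stage $x$ has two steps.

1. *Thinning.* If a new site enters the window and holds several particles, keep one of them there. Move the others one at a time, using auxiliary instructions, until each lands on an empty site of the window or beyond $x^+$. If one lands in $H_x$, *abort* and finish the stabilization in any legal order.
2. *Settling.* The particle at $x$, if any, receives the list $I^x$ and the label $x$. Stabilize $H_x$ by the rule of §4, with one change. A particle that lands on an empty site of the window, or beyond $x^+$, stops there and gives up its list and label.

A particle moving through the window always shares its site with another one. So these topplings are legal, and sleep instructions have no effect on it.

Every particle in $H_x$ carries a list and follows the corresponding walk. Hence, barring an abort:

> (∗) If $c$ is a cut point, no site of $H_c$ is toppled or visited after stage $c$.

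At the end of stage $x$, call *walkers* the particles that started in $H_{x^+}$ and now lie beyond $x^+$. Let $A(x)$ be their number.

A particle is *absorbed* when thinning keeps it at a site, or when it stops at an empty site of the window. Each site absorbs at most one particle.

Group the stages into *runs* of $w$ consecutive stages. A *trip* consists of the thinning moves made by one particle during one run, up to its next absorption. The $i$-th trip of each run reads its own independent auxiliary list.

**Bad events.** Let $K_2$ be a constant to be fixed below. We call the first $K_2Q$ auxiliary lists of each run *early*.

*$E_1$: some $w$ consecutive sites of $[a-3w,b+w]$ contain no cut point.* This has probability at most $K(L/w)\chi(w/2)$. Outside $E_1$, by (∗), the label $y$ moves only during stages $x<y+w$, and only from sites within $3w$ of $y$.

*$E_2$: a list with label in $(a-3w,b]$ is given up at some stage $x$ at a site beyond $x+2w$, and the rest of its walk visits $H_x$.* The unread part of the list is fresh, so this has probability at most $KL\psi(w)$.

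*$E_3$: the walk of some early list goes $w$ or more to the left of its starting point.* This has probability at most $K(LQ/w)\psi(w)$. A trip in the run $(x_0,x_0+w]$ starts in $(x_0+2w,x_0+3w]$. So outside $E_3$ an early trip causes no abort, and moves only from sites within $w$ of its starting point.

*$E_4$: for some stage $x$, more than $w$ lists are long for $x$.* Here a list is *long for $x$* if its walk makes a jump larger than $t$ from a site within $3w$ of its starting point. We take $t=\max(w,x-y)$ for the list $I^y$ with $y\le x$. We take $t=\max(1,k)w$ for an early list of the $k$-th run before that of $x$, where $k\ge0$. Other lists are not counted.

By transience, a given list is long with probability at most $Kw\,\mathbb P(X>t)$. These events are independent, and their probabilities sum to at most $KQ\,\mathbb E[X;X>w]$. This is at most $w/2$ if $\kappa$ is small. Hence $\mathbb P(E_4)\le KLe^{-\kappa w}$.

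To define the last event, note that every large integer is a sum of elements of the support of $p$. Ordering the negative terms first shows that it is a strict ascending ladder point with positive probability. So the ladder heights are aperiodic, and they have finite mean. By the renewal theorem, a walk started at distance at least $w$ to the left of $z$ enters $[z,\infty)$ exactly at $z$ with probability at least some $\kappa_0>0$. Here we assume $w$ is large, as we may, since (4) is otherwise trivial. Let $K_1=\lceil10/\kappa_0\rceil$.

*$E_5$: at the end of some stage $x\le b-4w$ there are at least $K_1w$ walkers in $(x+2w,x+3w]$, but fewer than $5w$ of their future walks enter $[x+4w,\infty)$ at $x+4w$.* Here the future walk of a particle is continued independently after the particle stops for good. These walks are independent given the past, so $\mathbb P(E_5)\le KLe^{-\kappa w}$.

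From now on suppose that $U\le Q$ and that none of $E_1,\dots,E_5$ occurs.

**Filling the window.** We make two observations, valid as long as all trips so far have been early.

First, let $x\le b-4w$. A walker beyond $x+3w$ at the end of stage $x$ got there by a jump made at some stage $x'\le x$, of size larger than $w+x-x'$. The list it used is then long for $x$, so there are at most $w$ such walkers.

Suppose now that $A(x)\ge(K_1+1)w$, and let $z=x+4w$. Since $E_5$ fails, at least $5w$ walkers have walks that enter $[z,\infty)$ at $z$. Fewer than $4w$ of them are absorbed on the way. Therefore:

> (i) If $A(z-4w)\ge(K_1+1)w$ and $z\le b$, then $z$ holds at least $w$ active particles when it enters the window.

Second, let $(c,c']$ be a block with $c'+2w\le b$. Suppose each site of $(c,c'+2w]$ holds an active particle when it enters the window. During stages $c+1,\dots,c'$ the window is then full, so lists are given up only beyond it. Since $E_2$ fails, these lists belong exactly to the particles that §4 discards. The settling steps thus reproduce the stages of §4. Therefore:

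> (ii) Under this assumption, the configuration on $(c,c']$ after stage $c'$ is $s$.

**All trips are early.** We argue by induction on the runs. Suppose the claim holds up to the end of stage $x_0$, where a run ends. Let $x_1\le x_0$ be the last stage with $A(x_1)<(K_1+1)w$, counting $A(a-2w)=0$.

By (i), (ii) and (∗), the configuration after stage $x_0$ equals $s$ on $(x_1+5w,x_0-3w]$. On $H_{x_1-w}$ it has not changed since stage $x_1$. Conservation of mass gives
$$
A(x_0)\le A(x_1)+(\xi-s)(x_1^+,x_0^+]+Kw\le Q+Kw .
$$

Each trip in the next run is made by one of the following:

* a walker present at the start of the run;
* one of the at most $U+w$ particles of $\xi$ on the entering sites;
* a particle that gives up a list during the run, which happens at most $2w$ times.

So the run has at most $K_2Q$ trips, for a constant $K_2$ depending only on $K_1$. This completes the induction. In particular there is no abort.

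**Conclusion.** Statement (a) follows from (∗) and the failure of $E_1$.

For (b), first let $y\ge a$. Put $x=y-2w$ and take a cut point $c\in(x-w,x]$. The topplings up to stage $x$ form a legal sequence in $H_y$. Continuing it until $H_y$ is stable uses only instructions that the full procedure uses after stage $x$, so it does not affect $H_c$. Hence $|F(y)-N(y)|\le y-c\le3w$. The same comparison gives $|A(x)-N(y)|\le3w$. For $y<a$, (b) follows from (a).

For (c), set $K_0=K_1+8$. The hypothesis and (b) force $z-3w>a$. The block $(c,c']$ containing $z$ lies in $(z-w,z+w)$. For $z'\in(c,c'+2w]$, inequality (2) gives
$$
A(z'-4w)\ge N(z'-2w)-3w\ge(K_0-7)w=(K_1+1)w.
$$
Now (i), (ii) and (∗) give (c).

For (d), let $\hat\xi$ be the configuration on $H_c$ after stage $c$. Take it empty if the procedure has aborted by then, or if $c>b$. It depends only on $c$, the auxiliary lists and the lists in $H_c$.

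Letting $\mathcal G$ be the event that (a)–(c) hold, there is no abort, and hence (∗) holds, we obtain (4). $\square$

## 6 Convergence of finite-dimensional distributions

In this section and the next, $\eta$ has mean $\zeta_*$.

We have $\chi(t)=o(t^{-1})$ and $\psi(t)=o(t^{-2})$. So for $w=\lfloor\epsilon\sqrt n\rfloor$, $L=O(n)$ and $Q=O(\sqrt n)$, the condition on $Q$ holds for large $n$ and the last term in (4) vanishes. By a diagonal argument we may fix $w=w_n\to\infty$ with $w=o(\sqrt n)$ and the same property. Thus $\mathbb P(\mathcal G)\to1$ whenever $L=O(n)$ and $U/\sqrt n$ is tight.

When $\xi$ is random, we apply Proposition 5 conditionally. The configuration $s$ is then independent of $\xi$ and of the past.

**Proposition 6.** *$C_n/\sqrt n\to r|Z|$ in distribution.*

*Proof.* Apply Proposition 5 to $\eta\mathbf 1_{[-n,0]}$. Using (5) to the right of the last low site, we find that on $\mathcal G$
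$$
C_n\le(K_0+6)w+\max_{-n-1\le y\le0}(\eta-s)(y,0].
$$
By (3) and Donsker's theorem, the right side divided by $\sqrt n$ converges in law to $r|Z|$.

For the lower bound, split $(-n-1,0]$ into $k$ intervals $(a_{i-1},a_i]$ of length $n/k+O(1)$. Condition on $\eta$ and on the stabilization of $H_{a_{i-1}}$. Let $\mu$ consist of the front at $a_{i-1}$ together with $\eta$ on $(a_{i-1},a_i]$. Let $V_i$ be the number of particles left in $H_{a_i}$ when $\mu$ alone is stabilized there with the unused instructions. Deleting the sleepers can only reduce the outflow, so
$$
F(a_i)\ge\big(F(a_{i-1})+\eta(a_{i-1},a_i]-V_i\big)^+ .
$$

By Lemma 3, $V_i$ is conditionally dominated by the number $V_i'$ obtained after adding $\lceil M\sqrt n\rceil$ particles to $\mu$ at $a_{i-1}+1$. Apply Proposition 5 to this larger configuration, obtaining a reference configuration $s^{(i)}$. The upper bound shows that $F(a_{i-1})/\sqrt n$ is tight, and hence so is $U/\sqrt n$.

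If $M$ is large, then with probability close to one $(\eta-s^{(i)})(a_{i-1},y]\ge-M\sqrt n/2$ throughout the interval. In that case (5) rules out a first low site in the interval, and gives $V_i'\le s^{(i)}(a_{i-1},a_i]+9w$.

The variables $G_i=(\eta-s^{(i)})(a_{i-1},a_i]$ are independent. Realizing the dominations successively, we obtain, with probability as close to one as we wish,
$$
C_n=F(0)\ge\max_{0\le i\le k}(G_{i+1}+\dots+G_k)-9kw .
$$
Divide by $\sqrt n$, and let $n\to\infty$ and then $k\to\infty$. The resulting lower bound has the law of $r|Z|$. $\square$

**Proposition 7.** *Let $0<x_0<\dots<x_k$ and $m_i=\lfloor nx_i\rfloor$. The functions $t\mapsto n^{-1/2}N_{m_i}(\lfloor nt\rfloor)$ on $[-x_i,0]$, for $0\le i\le k$, converge jointly in law to $(B^i)_{0\le i\le k}$ in the uniform norm.*

*Proof.* Build $\xi_{m_0},\dots,\xi_{m_k}$ successively, applying Proposition 5 at each step with $a=-m_i-1$ and $b=0$. This gives reference configurations $s^0,\dots,s^k$, independent of each other and of $\eta$.

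Write $N^i=N_{m_i}$ and $N^{-1}=0$. The net flux in step $i$ is $\Delta^i=N^i-N^{i-1}$. On the good event, (5) says that for $-m_i-1\le y\le y'\le0$,
$$
\big|N^i(y')-N^i(y)-(\eta-s^i)(y,y']\big|\le6w+\#\{z\in(y,y']:\Delta^i(z)<K_0w\}. \tag{6}
$$

*Tightness.* Suppose that the rescaled $N^{i-1}$ is tight, with continuous limits. The value of $U$ in step $i$ is bounded by the sum of the oscillations of $N^{i-1}$ and of the partial sums of $\eta-s^i$. So the good event has probability tending to one.

Given an interval, apply (6) before its first low site and after its last one. Since $\Delta^i\ge-3w$, the oscillation of $\Delta^i$ on the interval is at most $Kw$ plus twice the sum of those two oscillations on the interval. Also $|\Delta^i|\le3w$ to the left of $-m_i$. Hence the rescaled $N^i$ is tight, with continuous limits.

*Identification.* Take a joint subsequential limit $(\mathscr N^i)_i$, together with the limits $\mathscr P$ and $\mathscr S^i$ of the centered sums of $\eta$ and $s^i$. It has three properties.

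* $\mathscr N^i$ vanishes to the left of $-x_i$, and $\mathscr N^i\ge\mathscr N^{i-1}$.
* By (6), $\mathscr N^i-\mathscr T^i$ is constant on each interval where $\mathscr N^i>\mathscr N^{i-1}$.
* $\mathscr N^i_t$ has the law (1).

For the last property, apply (b) to the stabilization of $\eta\mathbf 1_{[-m_i,0]}$ in one step. There $F(y)$ has the law of $C_{m_i+y}$, and Proposition 6 applies.

Assume inductively that $\mathscr N^{i-1}=B^{i-1}$, with the conventions $x_{-1}=0$ and $B^{-1}=0$. For $t\le-x_{i-1}$, looking at the last zero of $\mathscr N^i$ before $t$ gives $\mathscr N^i_t\le\tilde B^i_t$. The two sides have the same law, so they are a.s. equal.

After $-x_{i-1}$, the path $\mathscr N^i$ coincides with $\tilde B^i$ until it meets $B^{i-1}$. From then on it is at least $B^{i-1}$. So $\mathscr N^i_t\ge B^i_t$, and again the two sides have the same law. By continuity, $\mathscr N^i=B^i$ a.s. $\square$

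Evaluating at $t=0$ gives finite-dimensional convergence in Theorem 1. For non-decreasing functions, convergence on a dense set of times containing the endpoints implies $M_1$ convergence [17, Corollary 12.5.1]. This gives the $M_1$ statement.

## 7 Convergence in the $J_1$ metric

Assume now that $X$ has all moments. By (a), only particles starting in $(a-3w,b]$ move on $\mathcal G$. Each makes on average at most $KL$ jumps before leaving $H_b$. At an extra cost of
$$
KL\,\xi(a-3w,b]\;\mathbb P(X>w)
$$
in (4), we may therefore include in $\mathcal G$ the event that no forward jump exceeds $w$. The front at each $y\le b$ then lies in $(y,y+w]$.

We first show that a small avalanche has a fair chance to die in a reference configuration.

**Lemma 8.** *There are $K_3,\kappa>0$ such that the following holds for all $j\ge1$. Put any finite stable configuration on $H_0$, and put sleepers on $(0,\infty)$ according to i.i.d. blocks. Add at most $j$ active particles in $(0,j]$. With probability at least $\kappa/j$, averaged over blocks and instructions, the front at some $y\in[j,K_3j^2]$ is empty.*

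*Proof.* We claim that there is $K'$ such that, for $j>j_0$ large, the following has probability at least $1/2$. There is a block end $c\in(j,K'j^2]$ whose front has at most $j/2$ particles, all in $(c,c+j/2]$.

Apply Proposition 5 to the given configuration $\xi$, with $a=0$, $b=K'j^2$, $w=\lfloor j/(2K_0+8)\rfloor$ and $Q=K''j$. Choose $K'$ and then $K''$ large. By (3), (4) and Lemma 4, with probability at least $1/2$:

* $\mathcal G$ holds;
* the blocks of $\xi$ meeting $(0,b]$ have length at most $w$;
* $(\xi-s)(j,y']\le-3j$ for some $y'\le b/2$.

Since $N(j)\le2j+3w$, inequality (5) forces a low site $y\in(j,y']$. Let $c\in[y,y+w)$ be a block end. Then $F(c)\le N(y)+w+3w\le j/2$, and the front lies within $w$ of $c$. This proves the claim.

The front at a block end is independent of the later blocks and of the unused instructions. So at the first $c$ as in the claim, we are back in the setting of the lemma with $\lfloor j/2\rfloor$ in place of $j$. By induction it suffices to treat $j\le j_0$.

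Fix $d>0$ with $p(d)>0$. With positive probability, the first $j_0(1+d)$ blocks are empty and have length one. Always topple the leftmost unstable site. With positive probability, each instruction used is a jump by $d$ if the site holds several particles, and a sleep instruction otherwise. Each particle then makes fewer than $j_0$ jumps, and the front at $j_0(1+d)$ is empty. $\square$

Fix $\bar x$. In the rest of this section, all indices $m$ are at most $(\bar x+1)n$, and
$$
w=\lfloor n^{0.1}\rfloor .
$$
With probability tending to one, the total mass of $\eta$ on the relevant sites is at most $n^2$. We condition on such an $\eta$ and take $Q=n^2$ in Proposition 5. The event $\mathcal G^c$ is then *negligible*, meaning that its probability decays faster than any power of $n$, uniformly in $\eta$.

**Lemma 9.** *Fix $\beta>0$. With probability tending to one, the following holds for all $m<m'$ with $C_{m'}>C_m$. At most $n^{0.45}$ sites $z\in[-m,0]$ satisfy both*
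$$
N_m(z)\ge\beta\sqrt n\qquad\text{and}\qquad N_{m'}(z)-N_m(z)<K_0w .
$$

*Proof.* Fix $m<m'$ and an interval $J=[z_1,z_2]\subset[-m,0]$. Let $\mathcal E$ be the event that $C_{m'}>C_m$, that $N_m\ge K_0w$ on $J$, and that more than $n^{0.4}$ sites of $J$ satisfy the second inequality above. We first show that $\mathcal E$ is negligible.

Apply Proposition 5 to $\eta\mathbf 1_{[-m,0]}$, and use (d) with $z=z_1+3w$. Let $\omega$ equal $\hat\xi$ up to the resulting cut point $c_0$, and equal $s$ beyond it. On $\mathcal E\cap\mathcal G$ we have $\omega=\xi_m$ on $H_{z_2-3w}$, by (c) and (d).

Consider the fronts of $\omega+\eta\mathbf 1_{[-m',-m)}$, computed with the unused instructions. Let $j=(K_0+4)w$. Call a cut point $c\ge c_0$ a *trial* if its front is non-empty, has at most $j$ particles, and lies in $(c,c+j]$.

The blocks beyond a trial are fresh. By Lemma 8, given a trial, the probability that there is another one more than $K_3j^2$ further on is at most $1-\kappa/j$. So the probability of having $k+1$ trials separated by such distances is at most $(1-\kappa/j)^k$.

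Suppose that $\mathcal E$ holds, together with the good events for the stabilizations leading to $\xi_m$ and from $\xi_m$ to $\xi_{m'}$. Let $z\in[z_1+4w,z_2-4w]$ satisfy the second inequality, and take a cut point $c\in[z,z+w)$ of $s$. By (b), the front at $c$ has at most $K_0w+w+3w=j$ particles, and it lies within $w$ of $c$. It is non-empty because $C_{m'}>C_m$. So $c$ is a trial.

This produces at least $\kappa n^{0.2}$ separated trials, an event of probability at most $\exp(-\kappa n^{0.1})$. Hence $\mathcal E$ is negligible. By a union bound, with probability tending to one it fails for all $m$, $m'$ and $J$.

It remains to cover the sites where $N_m\ge\beta\sqrt n$ by few intervals $J$. By Donsker's theorem, with probability tending to one, $|\eta(I)-\zeta_*|I||\le\beta\sqrt n/3$ for all relevant intervals $I$ of length at most $n^{0.98}$. By Lemma 4 and Rosenthal's inequality, the same holds for $s$ outside a negligible event.

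Then (5) shows, simultaneously for all $m$, that $N_m(z)\ge\beta\sqrt n$ implies $N_m\ge K_0w$ on $[z,z+n^{0.98}]\cap H_0$. So $Kn^{0.02}$ intervals suffice, and they contain at most $Kn^{0.42}$ of the sites being counted. $\square$

We also need a property of Brownian paths. Fix $t_0>0$. For a continuous function $f$, $t\le-t_0$ and $h\ge0$, put
$$
q(f,t,h)=\mathbb P\big(\sigma_s\mathscr W_x\le h+f(t+x)-f(t)\text{ for all }x\in[0,t_0]\big).
$$
This function is upper semicontinuous. Davis [4] proved that a.s.
$$
\sup_t\ \liminf_{x\downarrow0}\ \frac{\mathscr P_{t+x}-\mathscr P_t}{\sqrt x}=\sigma_p .
$$
Along any fixed sequence $x\downarrow0$, Blumenthal's law gives $\sigma_s\mathscr W_x>2\sigma_p\sqrt x$ infinitely often. So a.s. $q(\mathscr P,t,0)=0$ for all $t$. By compactness,
$$
\bar q(h):=\sup_{-\bar x\le t\le-t_0}q(\mathscr P,t,h)\longrightarrow0\quad\text{a.s. as }h\downarrow0. \tag{7}
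$$

*Proof of $J_1$ convergence.* We have finite-dimensional convergence to a stochastically continuous limit. By [1, Theorem 13.3], it suffices to prove the following for each $\gamma>0$. The probability that some $t_1\le t\le t_2\le\bar x$ with $t_2-t_1\le\delta$ satisfy
$$
\min\big(C_{\lfloor nt\rfloor}-C_{\lfloor nt_1\rfloor},\ C_{\lfloor nt_2\rfloor}-C_{\lfloor nt\rfloor}\big)\ge\gamma\sqrt n \tag{8}
$$
tends to zero as $n\to\infty$ and then $\delta\to0$.

Fix $\epsilon>0$. By Proposition 6, choose $t_0$ and $M$ so that, with probability at least $1-\epsilon$ for large $n$,
$$
C_{\lfloor2t_0n\rfloor}<\gamma\sqrt n\qquad\text{and}\qquad C_{\lfloor\bar xn\rfloor}\le M\sqrt n .
$$
Let $\delta<\min(t_0,1)/2$ and $m_i=\lfloor i\delta n\rfloor$, and consider the indices $i$ with $t_0\le i\delta\le\bar x$. Define
$$
\tau_i=\min\{m>m_i:C_m\ge C_{m_i}+\gamma\sqrt n\},\qquad\mathcal A_i=\{\tau_i<m_{i+2},\ C_{\tau_i}\le M\sqrt n\}.
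$$
At most $2M/\gamma$ of the events $\mathcal A_i$ occur. Outside an event of probability $\epsilon$, (8) implies that for some $i$ both $\mathcal A_i$ and $C_{m_{i+2}}>C_{\tau_i}$ hold.

Let $\mathcal H$ be the event that the conclusion of Lemma 9 holds and that, for every $i$:

1. $N_{m_{i+2}}(-m_i)\le\delta^{1/4}\sqrt n$;
2. if $C_{m_{i+2}}-C_{m_i}\ge\gamma\sqrt n$, then $N_{m_{i+2}}\ge2\beta\sqrt n$ on $[-m_i,0]$.

By Proposition 7 and (1), the first condition fails with limiting probability at most $(\bar x/\delta)\,\mathbb P(r\sqrt{2\delta}\,|Z|\ge\delta^{1/4})$, which vanishes with $\delta$.

For the second condition, note that if $B^1$ vanishes somewhere in $[-x_0,0]$, then it has merged with $B^0$. So Proposition 7 lets us choose $\beta=\beta(\delta)$ such that this condition fails with limiting probability at most $\epsilon$.

Now condition on $\eta$ and on the evolution up to the stopping time $\tau_i$, and suppose $\mathcal A_i$ holds. Apply Proposition 5 to the stabilization leading from $\xi_{\tau_i}$ to $\xi_{m_{i+2}}$. This gives a reference configuration $s$ independent of the conditioning.

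Suppose that $\mathcal G\cap\mathcal H$ holds and $C_{m_{i+2}}>C_{\tau_i}$. By condition 2, every low site $z\in[-m_i,0]$ of this stabilization has $N_{\tau_i}(z)\ge\beta\sqrt n$. By Lemma 9 there are at most $n^{0.45}$ such sites. So (5) and the two conditions give, for large $n$ and all $y\in[-m_i,0]$,
$$
0\le N_{m_{i+2}}(y)\le2\delta^{1/4}\sqrt n+(\eta-s)(-m_i,y].
$$

Let $q_{n,i}$ be the conditional probability that the right side is non-negative for all these $y$. It depends only on $\eta$. By (3) and Donsker's theorem, for every $\epsilon'>0$,
$$
\limsup_n\mathbb P\big(\max_iq_{n,i}>\epsilon'\big)\le\mathbb P\big(\bar q(2\delta^{1/4})\ge\epsilon'\big).
$$
Summing over $i$, the limiting probability of (8) is at most
$$
\epsilon+\limsup_n\mathbb P(\mathcal H^c)+\mathbb P\big(\bar q(2\delta^{1/4})\ge\epsilon'\big)+\frac{2M\epsilon'}\gamma .
$$
Let $\delta\to0$ using (7), then $\epsilon'\to0$, and then $\epsilon\to0$. $\square$

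**Remark.** One may also let the stopped particles go on, stabilize all of $\mathbb Z$, and count the particles that end to the right of the origin. After $H_0$ is stable, give the sleeper at each site $y$ the list $I^y$. If $(-2w,-w]$ contains a cut point and no stopped particle backtracks by $w$, the count differs from $C_m$ by at most $2w$. This fails with conditional probability at most $\chi(w)+C_m\psi(w)$. So this version has the same finite-dimensional limit under (H). When $X$ has all moments, a union bound over $m$ shows that it has the same $J_1$ limit.

## 8 Identification of the critical density

We prove that $\zeta_*=\zeta_c$, which completes the proofs of Theorems 1 and 2. We assume only (H), and take $\eta$ to be Bernoulli with parameter $\zeta$.

**The inequality $\zeta_c\le\zeta_*$.** Let $\zeta=\zeta_*$, and take $w$ as in §6. By Proposition 7, $N_n(-\lfloor n/2\rfloor)\ge K_0w$ with probability tending to one. By (c), the site $-\lfloor n/2\rfloor+3w$ then topples at least $w-1$ times. By translation invariance and monotonicity, the origin topples infinitely often under $\eta$. Hence $\zeta_c\le\zeta_*$.

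**The inequality $\zeta_c\ge\zeta_*$.** Let $\theta=\zeta_*-\zeta>0$. Fix $m$ and put $e=\mathbb EC_m<\infty$. Let $\Phi$ be the front at $0$ of $\eta\mathbf 1_{[-m,0]}$. By monotonicity, the front at any $y\le0$, shifted to the origin, is stochastically dominated by $\Phi$. The constants below do not depend on $m$.

Let $J(y)$ be the number of jumps made from $y\le0$ during the stabilization of $H_0$. We first claim that
$$
\mathbb EJ(y)\le K(1+e). \tag{9}
$$

Stabilize $H_{y-1}$, which involves no jump from $y$. Give the particles of the front independent lists, and give every other particle the list of its site. Let $D^*$ be the sum of the backtracks of the front particles. No sleeper at or to the left of the last cut point in $H_{y-1-D^*}$ is ever woken. So on average at most $e\,\mathbb ED+\mathbb ER$ sleepers are woken.

Let $g<\infty$ be the expected number of visits of a $p$-walk to its starting point. Each front particle or woken sleeper makes on average at most $g$ jumps from $y$. A particle of $\eta$ at $z\ge y$ makes on average at most $g\psi(z-y)$. This proves (9).

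Next we claim that, for all large powers of two $j$,
$$
\mathbb P(C_m>j)\le\mathbb P(C_m>4j)+\mathbb P\big(\Phi(j,\infty)>j/4\big)+\epsilon_j,\qquad\sum_{j\in2^{\mathbb N}}j\epsilon_j<\infty, \tag{10}
$$
where $\epsilon_j$ does not depend on $m$.

Let $K'=\lceil1+5/\theta\rceil$ and $a=-K'j$, and stabilize $H_a$. Suppose that the front has at most $4j$ particles, of which at most $j/4$ lie beyond $a+j$. The first two terms in (10) bound the probability that this fails.

Apply Proposition 5 to the rest of the stabilization, with $b=0$, $w=\lfloor j/(2K_0+12)\rfloor$ and $Q=(K'+4)j\ge U$. Suppose that $\mathcal G$ holds and that
$$
(\eta-s)(y,0]\le-\theta|y|+j/4\quad\text{for all }y\in[a,0]. \tag{11}
$$
Let $y\ge a$ be the last low site. By (5),
$$
C_m\le j/2+\#\{\text{front particles beyond }y\}-\theta|y|+j/4 .
$$
This is at most $j$, both when $y\ge a+j$ and when $y<a+j$.

By (4), $\mathbb P(\mathcal G^c)\le K(\chi(\kappa j)+j\psi(\kappa j)+je^{-\kappa j})$. Multiplied by $j$, this is summable over powers of two, because $\mathbb ER$ and $\mathbb ED^2$ are finite.

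The same is true of the probability that (11) fails. Indeed, a block longer than $\kappa j$ meets $[a,0]$ with probability at most $K\chi(\kappa j/2)$. For the sums over complete blocks, and for $\eta$, we use the Hsu–Robbins theorem [10] together with Ottaviani's inequality. They give $\sum_n\mathbb P(\max_{k\le n}|S_k|>\epsilon n)<\infty$ for every centered random walk $S$ with finite variance. This proves (10).

Multiply (10) by $j$ and sum over powers of two $j\ge j_0$, where $j_0$ is a large power of two. With $\Sigma=\sum_{j\ge j_0}j\,\mathbb P(C_m>j)$, we get
$$
\Sigma\le\Sigma/4+8\,\mathbb E\Phi(j_0,\infty)+K,\qquad e\le j_0+\Sigma .
$$
By Wald's identity and (9),
$$
\mathbb E\Phi(j_0,\infty)=\sum_{y\le0}\mathbb EJ(y)\,\mathbb P(X>j_0-y)\le K(1+e)\,\mathbb E(X-j_0)^+ .
$$
Choosing $j_0$ large shows that $e$ is bounded uniformly in $m$.

By (9) and translation invariance, the expected number of jumps from the origin in the stabilization of any finite interval is then uniformly bounded. So the origin topples finitely often, and $\zeta\le\zeta_c$. Since $\zeta<\zeta_*$ was arbitrary, $\zeta_*\le\zeta_c$. $\square$
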